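# Fréchet distance queries for arbitrary segments in almost linear space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to store a planar polygonal curve $P$ with $n$ vertices so that the exact Fréchet distance between any subcurve of $P$ and a query segment of any orientation can be reported quickly. If all coordinates are integers bounded by a polynomial in $n$, then for every fixed $\varepsilon>0$ our data structure has size $O(n^{1+\varepsilon})$ and query time $O(n^\varepsilon)$. Such bounds were known only for horizontal segments. For arbitrary orientations, the best published structure needs roughly $n^4$ space to reach this query time, and at least quadratic space for any query time in its tradeoff. For arbitrary real coordinates we obtain the same bounds with relative error $n^{-c}$, for any constant $c$. Our structures are deterministic and can be built in polynomial time.

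## 1 Introduction

The Fréchet distance compares two curves while respecting the order in which they are traversed. The standard algorithm takes time roughly proportional to the product of their sizes [1]. When one long curve $P$ is compared with many short ones, it is natural to preprocess $P$ into a *distance oracle*.

The basic case is a query consisting of one segment. It arises whenever one asks whether part of a trajectory can be replaced by a straight shortcut. Horizontal segments can be handled with near-linear space and logarithmic query time. If the direction is part of the query, the published space bound for polylogarithmic query time jumps to $O(n^{4+\varepsilon})$. We show that this jump is unnecessary: for integer input, arbitrary directions cost only a factor $n^\varepsilon$ in space and in query time.

**Related work.** De Berg, Mehrabi and Ophelders [8] gave an exact oracle of quadratic size for horizontal segments. Gudmundsson et al. [10] extended it to arbitrary subcurves and to translations. The closest work to ours is that of Buchin, van der Hoog, Ophelders, Schlipf, Silveira and Staals [6]. They answer horizontal queries in $O(\log n)$ time with $O(n\log n)$ space. For arbitrary orientations and any $k\in[1,n]$, they obtain size $O(nk^{3+\varepsilon}+n^2)$ and query time $O((n/k)\log^2n+\log^4n)$. They leave reducing this space open and identify two obstacles: many pairs of vertices may be relevant, and envelopes of bivariate functions may have quadratic complexity.

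Cheng and Huang [7] (see also [5]) handle query curves with $k$ vertices in $\mathbb R^d$ in logarithmic time for fixed $k$ and $d$, using $O(kn)^{\mathrm{poly}(d,k)}$ space. Near-linear exact oracles are known for curves on the real line [4], and for the *discrete* Fréchet distance with very short queries [2]. For long queries in the plane there are conditional lower bounds [3, 11]. Driemel and Har-Peled [9] answer segment queries to subcurves with relative error $\rho$, using $O(n\rho^{-4}\log\rho^{-1})$ space and $O(\rho^{-2}\log n\log\log n)$ query time.

**Problem statement & our results.** Let $P$ have vertices $p_1,\dots,p_n$, and let $P[s,t]$ be the subcurve between two points $s,t$ on $P$, each given with its edge. The Fréchet distance $\mathcal D_F(P,Q)$ is the infimum, over nondecreasing reparameterizations of the two curves, of the largest distance between corresponding points. We work in the real RAM, with roots of polynomials of constant degree available. We do not assume general position.

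**Theorem 1.** *Fix $\varepsilon>0$. Let $P$ be a polygonal curve with $n$ vertices in $\{0,\dots,U\}^2$, where $U\ge n$. There is a data structure of size $O(nU^\varepsilon)$, which can be built in $U^{O(1)}$ time, that reports $\mathcal D_F(P[s,t],\overline{ab})$ exactly in $O(U^\varepsilon)$ time for any $a,b\in\{0,\dots,U\}^2$ and any points $s,t$ on $P$.*

For $U=n^{O(1)}$ this gives size $O(n^{1+\varepsilon})$ and query time $O(n^\varepsilon)$. In contrast to [6], exactness relies on bounded integer coordinates. The preprocessing time is polynomial, but far from linear.

**Applications.** For real coordinates, Theorem 1 replaces the polynomial dependence on $1/\rho$ in [9] by an arbitrarily small power of $n/\rho$.

**Theorem 2.** *Fix $\varepsilon>0$. Let $P$ be any polygonal curve in $\mathbb R^2$ with $n$ vertices, and let $0<\rho<1$. There is a data structure of size $O(n(n/\rho)^\varepsilon)$, which can be built in $(n/\rho)^{O(1)}$ time, that reports $\mathcal D_F(P[s,t],\overline{ab})$ with relative error at most $\rho$ in $O((n/\rho)^\varepsilon)$ time, for any segment $\overline{ab}$ and any points $s,t$ on $P$.*

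## 2 Global approach

We begin with the framework of [6, 8], in a form suited to arbitrary directions. It rests on viewing the problem as stabbing disks in order [12].

Let $e(\varphi)=(\cos\varphi,\sin\varphi)$. We write a directed line as $\ell=\{x:\langle x,e(\nu)\rangle=\beta\}$, directed along $e(\nu+\pi/2)$, and call $\nu$ its *normal*. We identify points of $\ell$ with their coordinates along $\ell$. For a set $S$ of vertices, a point $x$ and a closed arc $C$ of directions, let
$$R_S(x,C)=\max\{\langle p-x,e(\varphi)\rangle : p\in S,\ \varphi\in C\}.$$
For $x\in\ell$, put $h^+_S(x)=R_S(x,[\nu,\nu+\pi])$ and $h^-_S(x)=R_S(x,[\nu-\pi,\nu])$. Thus $h_p^+(x)$ is $\|p-x\|$ if the projection of $p$ lies ahead of $x$, and is $\operatorname{dist}(p,\ell)$ otherwise. Along $\ell$, the function $h_S^+$ is nonincreasing and $h_S^-$ is nondecreasing.

A *pair* $(p,q)$ consists of two vertices, with $p$ strictly before $q$ on $P$. Its *pair distance* is
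$$\delta_{pq}(\ell)=\min_{x\in\ell}\max\{h_p^+(x),h_q^-(x)\}.$$
If the disk of radius $r$ around $p$ meets $\ell$, we denote the intersection by $[\operatorname{en}_p(r),\operatorname{ex}_p(r)]$. Then
$$\delta_{pq}(\ell)\le r\iff\text{both disks meet $\ell$ and }\operatorname{en}_p(r)\le\operatorname{ex}_q(r).\tag{1}$$
Let $r^*=r^*(\ell)$ be the largest pair distance. This is the *backward pair distance* of [6]. If $\ell$ is directed from $a$ to $b$, then by [6, 8]
$$\mathcal D_F(P,\overline{ab})=\max\{\|p_1-a\|,\ \|p_n-b\|,\ h_P^-(a),\ h_P^+(b),\ r^*(\ell)\}.\tag{2}$$
Both sides are continuous, so (2) also holds for degenerate input. Only the last term is difficult.

Buchin et al. store the upper envelope of the pair distances. We instead search for a pair that attains $r^*$. Cut $P$ into $m$ blocks. Pairs that straddle two blocks are easy to handle. Our main tool is a *filter* that names about $m^\varepsilon$ blocks, one of which contains the pair we seek. We then recurse into those blocks. The filter uses three facts.

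1. The pair we seek either touches the convex hull of $P$ in a way that reveals its block, or belongs to a fixed set of near-linear size (Section 3.3).
2. The pairs of one block compete on a short piece of $\ell$. If we know the direction of $\ell$ approximately, as a function of the radius, we can compare them as univariate functions. One *leader* per block can then stand in for many pairs (Section 4.2).
3. If few leaders are close to $\ell$, we list their blocks. If many are, two of them lie far apart and determine the direction of $\ell$ much more accurately. For integer input, this can happen only a constant number of times before some leader attains $r^*$ (Section 4.4).

Exponents written as $O(1)$ or $O(\varepsilon)$ hide absolute constants. Constant factors, and the exponent in $\operatorname{polylog}U$, may depend on $\varepsilon$. We assume that $\varepsilon$ is small and that $U$ is large in terms of $\varepsilon$. Directions are stored as unit vectors. All angular thresholds are dyadic multiples of $\pi$, whose sines and cosines are obtained from half-angle formulas.

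## 3 The pairs that determine the distance

### 3.1 Cross terms

The first lemma is a small extension of a structure in [6]. It holds for real coordinates.

**Lemma 3.** *There is a structure of size $O(n\log^2n)$ that computes $R_S(x,C)$ in $O(\log^3n)$ time, for any set $S$ of consecutive vertices, any point $x$, and any arc $C$ of length at most $\pi$. Given $\ell$ and two such sets $S$ and $T$, with $S$ before $T$, it computes in $\operatorname{polylog}n$ time the* cross term
$$\max_{p\in S,\,q\in T}\delta_{pq}(\ell)=\min_{x\in\ell}\max\{h_S^+(x),h_T^-(x)\},$$
*as well as the first point $x$ with $h_S^+(x)\le h_T^-(x)$, which attains the minimum.*

*Proof.* A range tree splits $S$ into $O(\log n)$ canonical sets. For each canonical set we store its convex hull, and a range tree on the hull vertices with furthest point Voronoi diagrams at its nodes.

Only hull vertices matter for $R_S(x,C)$. Consider the wedge with apex $x$ and directions $C$. A vertex inside the wedge contributes its distance to $x$. The hull vertices inside form $O(1)$ chains, so we find the furthest one in $O(\log^2n)$ time. A vertex outside attains its maximum at an endpoint of $C$, which is covered by two extreme point queries.

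The identity for the cross term follows from (1). The predicate $h_S^+(x)\le h_T^-(x)$ is monotone in $x$, so parametric search [13] finds the point where it changes. ∎

### 3.2 Witnesses and corners

Until the end of Section 5, all vertices lie in $\{0,\dots,U\}^2$.

A query line has an equation $Ax+By=C$ with integer coefficients and $|A|,|B|\le U$. We replace $C$ by $C+U^{-c_0}$ for a large absolute constant $c_0$. This changes $r^*$ by at most $U^{-c_0}$.

A squared pair distance is the squared distance from a vertex either to the line or to the intersection of the line with a bisector. It is therefore a rational number with numerator and denominator $U^{O(1)}$. Hence continued fractions recover the original value of $(r^*)^2$ from the shifted one.

Let $\mathcal L$ be the set of the $U^{O(1)}$ shifted directed lines. There is an absolute constant $c$ such that every $\ell\in\mathcal L$ has these properties:

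- The midpoint of any two vertices is at distance at least $U^{-c}$ from $\ell$.
- The numbers $\delta_{pq}(\ell)$ and $\operatorname{dist}(p,\ell)$ are $O(U)$, and distinct ones differ by at least $U^{-c}$.

Every cross term between a prefix of $P$ and the remaining suffix is at least $\max_p\operatorname{dist}(p,\ell)$. So the interesting case is $r^*>\max_p\operatorname{dist}(p,\ell)$. In that case, a *witness* of $\ell$ is a pair with $\delta_{pq}(\ell)=r^*$ whose index difference is smallest among all such pairs. By (1), a witness has $\operatorname{en}_p(r^*)=\operatorname{ex}_q(r^*)$. Call this point $z$. Then
$$p=z+r^*e(\nu+\psi),\qquad q=z+r^*e(\nu-\chi)$$
for some $\psi,\chi\in(0,\pi)$. We have $\psi+\chi\ne\pi$, because $z$ is not the midpoint of $p$ and $q$.

We call the witness *normal* if $\psi\le\chi$ and $\psi+\chi<\pi$. Reflecting the plane maps $(\psi,\chi)$ to $(\pi-\psi,\pi-\chi)$. Reversing both $P$ and $\ell$ maps it to $(\pi-\chi,\pi-\psi)$. We build one structure for each of the four symmetric versions of the input. It then suffices that each returns a value at most $r^*$, and returns $r^*$ when there is a normal witness.

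For a normal witness, let $\psi_0$ be the number of the form $\pi/2^k$ with $\psi_0\le\psi<2\psi_0$. Then $\psi_0\le\pi/4$. Since $r^*\cos\psi=\operatorname{dist}(p,\ell)\le r^*-U^{-c}$, there are $O(\log U)$ possible values of $\psi_0$.

**Corners.** Let $i=(p,q)$ be a pair of distinct points, and write $\delta_i$ for $\delta_{pq}$. Let $\alpha_i$ be such that $p-q$ has direction $\alpha_i+\pi/2$. For $r>\|p-q\|/2$, define
$$\theta_i(r)=\arcsin\frac{\|p-q\|}{2r},\qquad \varphi_i^\pm(r)=\alpha_i\pm\theta_i(r),\qquad v_i(r)=\frac{p+q}2-r\cos\theta_i(r)\,e(\alpha_i).$$
Thus $p=v_i+re(\varphi_i^+)$ and $q=v_i+re(\varphi_i^-)$. The point $v_i(r)$ is a *corner* of the *lens* in which the disks of radius $r$ around $p$ and $q$ intersect.

We call $[\varphi_i^-(r),\varphi_i^+(r)]$ the *cone* of $i$. For every $\varphi$ in the cone, the corner minimizes $\langle\cdot,e(\varphi)\rangle$ over the lens. Indeed, this holds at both ends of the cone, and the cone is shorter than $\pi$.

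The *gap* of $i$ with respect to $\ell$ is $g_i(r)=\beta-\langle v_i(r),e(\nu)\rangle$. With $\xi=\varphi_i^+(r)-\nu$, differentiation gives
$$\frac{d\theta_i}{d\ln r}=-\tan\theta_i,\qquad \|v_i'\|=\frac1{\cos\theta_i},\qquad g_i'=\frac{\cos(\theta_i-\xi)}{\cos\theta_i}=\cos\xi+\tan\theta_i\sin\xi.\tag{3}$$
In particular, $g_i'\ge1$ when $\nu$ lies in the cone.

A normal witness $i$ has $z=v_i(r^*)$, $\varphi_i^+(r^*)=\nu+\psi$ and $\varphi_i^-(r^*)=\nu-\chi$. It also satisfies $\psi\le\tan\theta_i(r^*)\le U^{O(1)}$, since $z$ is at distance at least $U^{-c}$ from its midpoint.

**Lemma 4.** *Suppose that $\delta_i(\ell)\le r$ and that $\nu$ lies in the cone of $i$ at radius $r$. Then the lens meets $\ell$, and $g_i(r)\ge r-\delta_i(\ell)\ge0$.*

*Proof.* Since $\nu$ is in the cone, the projection of $q$ onto $\ell$ precedes that of $p$. At radius $\delta=\delta_i(\ell)$ we therefore have $\operatorname{en}_q\le\operatorname{ex}_p$, in addition to $\operatorname{en}_p\le\operatorname{ex}_q$. So some $y\in\ell$ is within distance $\delta$ of both vertices. The lens at radius $r$ contains $y$ and $y-(r-\delta)e(\nu)$. The claim follows because the corner minimizes $\langle\cdot,e(\nu)\rangle$. ∎

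### 3.3 Few pairs are ordinary witnesses

We call a normal witness *exposed* if
$$R_P\bigl(z,[\nu+\psi_0,\nu+2\psi_0]\bigr)\le r^*,$$
and *ordinary* otherwise.

**Lemma 5.** *Only $O(n\log n\log^2U)$ pairs are an ordinary witness of some line in $\mathcal L$.*

*Proof.* Build a balanced binary tree on the vertex sequence. Fix a node with children $S$ and $T$, and consider the ordinary witnesses with $p\in S$ and $q\in T$. We show that they use $O((|S|+|T|)\log^2U)$ distinct pairs.

For such a witness, write $\varphi^+=\nu+\psi$ and $\varphi^-=\nu-\chi$, and let $H(\varphi)=\langle z,e(\varphi)\rangle+r^*$. By (1), every vertex $x$ up to the end of $S$ has $\operatorname{en}_x(r^*)\le z$, and every later vertex has $\operatorname{ex}_x(r^*)\ge z$. Hence
$$\langle x,e(\varphi)\rangle\le H(\varphi)\quad\text{for}\quad\begin{cases}x\text{ up to the end of }S,&\varphi\in[\nu,\nu+\pi],\\ x\text{ after }S,&\varphi\in[\nu-\pi,\nu].\end{cases}\tag{4}$$
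If equality holds at an interior direction $\varphi$, then $\varphi$ is a local maximum of $\langle x-z,e(\cdot)\rangle$, so $x=z+r^*e(\varphi)$. Thus $p$ is the unique extreme point of $S$ in direction $\varphi^+$, and $q$ is the unique extreme point of $T$ in direction $\varphi^-$. If a point occurs repeatedly, minimality of the index difference selects its last occurrence in $S$, or its first in $T$.

Let $\kappa=\min\{\chi,\pi-\chi\}\ge\psi$, and let $\kappa_0=\pi/2^k$ satisfy $\kappa_0\le\kappa<2\kappa_0$. Divide the circle of directions into *cells* of length $\psi_0/2$. Classify the witnesses by $\psi_0$, by $\kappa_0$, by whether $\chi\le\pi/2$, and by the index modulo 16 of the cell containing $\nu$. There are $O(\log^2U)$ classes. Fix one, and divide the circle into arcs $\Lambda$ of length $\kappa_0/2$.

*Claim. No two witnesses of the class, with normals $\nu_1,\nu_2$ in the same arc $\Lambda$, satisfy both $\varphi_1^-<\varphi_2^-$ and $\varphi_1^+<\varphi_2^+$.*

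Suppose that two do. Call them $(p,q)$ and $(p',q')$, with lines $\ell_1$ and $\ell_2$. Since $|\nu_1-\nu_2|\le\kappa_0/2$, both $\varphi_1^-$ and $\varphi_2^-$ lie in $(\nu_1-\pi,\nu_1)\cap(\nu_2-\pi,\nu_2)$. Also $\varphi_2^+\in(\nu_1,\nu_1+\pi)$. So the directions $\varphi_1^-,\varphi_2^-,\varphi_1^+,\varphi_2^+$ occur in this cyclic order.

Let $\Delta=H_1-H_2$. Applying (4) to $q$, $q'$ and $p'$ gives
$$\Delta(\varphi_1^-)\le0,\qquad\Delta(\varphi_2^-)\ge0,\qquad\Delta(\varphi_2^+)\ge0.$$
The function $\Delta$ is the restriction of an affine function to the unit circle. Suppose that $\Delta(\varphi)\le0$ for some $\varphi\in(\varphi_2^-,\varphi_2^+)$. The chords $\varphi_1^-\varphi$ and $\varphi_2^-\varphi_2^+$ cross. At their crossing the affine function is both nonpositive and nonnegative. It therefore vanishes at all four endpoints, and so $\Delta\equiv0$. We now exhibit such a $\varphi$.

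- *The normals lie in different cells.* They then differ by more than $2\psi_0$, and $\varphi_1^+<\varphi_2^+$ forces $\nu_2>\nu_1+2\psi_0$. The first witness is ordinary, so $\langle x,e(\varphi)\rangle>H_1(\varphi)$ for some vertex $x$ and some $\varphi\in[\nu_1+\psi_0,\nu_1+2\psi_0]$. By (4) for the first witness, $x$ comes after $S$. By (4) for the second, $\langle x,e(\varphi)\rangle\le H_2(\varphi)$. Hence $\Delta(\varphi)<0$, contradicting $\Delta\equiv0$.
- *The normals lie in the same cell.* Then $\varphi_1^+\in(\nu_2,\nu_2+\pi)$, and (4) applied to $p$ gives $\Delta(\varphi_1^+)\le0$. So $\Delta\equiv0$, and the two witnesses have the same $z$ and $r^*$. It follows that $(p',q)$ attains $r^*(\ell_1)$ and $(p,q')$ attains $r^*(\ell_2)$. Minimality of both index differences gives $p=p'$, contradicting $\varphi_1^+<\varphi_2^+$.

This proves the claim. Within one arc $\Lambda$, we can therefore order the witnesses so that $\varphi^-$ is nondecreasing and $\varphi^+$ is nonincreasing. The pair changes only when one of these directions passes an edge normal of the corresponding convex hull.

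The direction $\varphi^+$ lies in the window $\Lambda+[0,2\kappa_0]$. Depending on the class, $\varphi^-$ lies in the window $\Lambda-[\kappa_0,2\kappa_0]$ or $\Lambda-\pi+[\kappa_0,2\kappa_0]$. Each edge normal lies in $O(1)$ windows. So the arcs whose windows contain an edge normal contribute $O(|S|+|T|)$ pairs in total.

The other arcs form $O(|S|+|T|)$ runs of consecutive arcs. The windows of consecutive arcs overlap, so each run contributes at most one pair. Summing over classes and nodes proves the lemma. ∎

## 4 Filtering the blocks

We fix three parameters:
$$m=\lceil U^{\varepsilon^3}\rceil,\qquad K=\text{the power of 4 in }[m^\varepsilon,4m^\varepsilon),\qquad\gamma=m^{\varepsilon^2}.$$
This section proves the following lemma.

**Lemma 6.** *Let $V$ be a set of consecutive vertices, divided into at least two and at most $m$ blocks of consecutive vertices. Let $n_V$ be the number of pairs inside $V$ that are an ordinary witness of some line in $\mathcal L$. There is a structure of size $(1+n_V)U^{O(\varepsilon)}$ that, together with the structure of Lemma 3, does the following.*

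*Given $\ell\in\mathcal L$, it returns in $m^{O(1)}\operatorname{polylog}U$ time a value between $\max_p\operatorname{dist}(p,\ell)$ and $r^*(\ell)$, and a list of $K\operatorname{polylog}U$ blocks. For every normal witness of $\ell$ inside $V$, either the value equals $r^*(\ell)$ or a listed block contains both vertices of the witness.*

The returned value is the largest pair distance that the query evaluates. The first and last blocks are always listed, so we concentrate on the inner blocks.

### 4.1 Block intervals and exposed witnesses

For each boundary $u$ between blocks $u$ and $u+1$, let $S_u$ be the entire prefix of $P$ up to that boundary, and let $T_u$ be the rest of $P$. Lemma 3 gives their cross term and a minimizer $\zeta_u\in\ell$, which is within distance $O(U)$ of the grid. Let $r_0$ be the largest of these cross terms. Replace each $\zeta_u$ by $\max_{u'\le u}\zeta_{u'}$. By monotonicity, we still have
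$$h^+_{S_u}(\zeta_u)\le r_0\qquad\text{and}\qquad h^-_{T_u}(\zeta_u)\le r_0.\tag{5}$$

Each inner block $u$ gets the interval $I_u=[\zeta_{u-1},\zeta_u]$, of *width* $w_u$. These intervals have disjoint interiors. By (5), for $r\ge r_0$, the disk of radius $r$ around any vertex of block $u$ meets $I_u$.

If $r^*=r_0$, the returned value is correct. Otherwise, a witness inside $V$ lies in a single block $u$. If this is an inner block, then $z\in I_u$ by (5). The point $\operatorname{en}_p(r)$ moves at speed at least 1, so
$$\zeta_u\ge\operatorname{en}_p(r_0)\ge z+(r^*-r_0).$$
Hence $U^{-c}\le w_u=O(U)$.

**Lemma 7.** *In $m\operatorname{polylog}U$ time we can list $O(\log^2U)$ blocks such that, if $r^*>r_0$, every inner block containing an exposed witness is listed.*

*Proof.* Try each value of $\psi_0$, and put $R(x)=R_P(x,[\nu+\psi_0,\nu+2\psi_0])$. Along $\ell$, this function decreases at a rate of at least $\sin\psi_0$. So there is a unique $x_0\in\ell$ with $R(x_0)=r_0$.

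An exposed witness $(p,q)$ in block $u$ with this value of $\psi_0$ has $R(z)=r^*$. By (5),
$$r_0\ge\langle p-\zeta_u,e(\nu+\psi)\rangle=r^*-(\zeta_u-z)\sin\psi\ge r^*-2w_u\sin\psi_0.$$
Therefore $z\le x_0\le z+2w_u$, and so $x_0\in[\zeta_{u-1},\zeta_u+2w_u]$.

We test this last condition for each block of width at least $U^{-c}$, using two evaluations of $R$. Among blocks whose widths agree within a factor of two, only $O(1)$ pass. Hence $O(\log U)$ blocks pass for each $\psi_0$. ∎

It remains to handle ordinary witnesses. An *instance* $(\ell,i)$ consists of a line $\ell\in\mathcal L$ with $r^*(\ell)>r_0(\ell)$ and an ordinary witness $i$ of $\ell$ that lies in an inner block. Its *radius* is $r^*(\ell)$. There are $U^{O(1)}$ instances, and we enumerate them during preprocessing. They involve at most $n_V$ distinct pairs. We store pairs, but never instances.

### 4.2 Choosing leaders

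The next lemma is purely combinatorial apart from its search structure. Read $r\in A(i)$ as "$i$ is active at radius $r$", and $r\in W(j,i)$ as "$j$ is almost as restrictive as $i$ at radius $r$".

**Lemma 8.** *Let $\mathcal I$ be a set of instances, and let $X$ be the set of their pairs, partitioned into colors. Suppose that we are given sets $A(i)\subseteq\mathbb R$ for $i\in X$, and $W(j,i)\subseteq\mathbb R$ for $i,j$ of equal color. Each set is a union of at most $c_1$ intervals, for an absolute constant $c_1$. Assume that:*

> (H) *For every $(\ell,j)\in\mathcal I$, the radius $r=r^*(\ell)$ lies in $A(j)$. It also lies in $W(j,i)$ for every $i$ of the color of $j$ with $r\in A(i)$.*

*Then we can partition $\mathcal I$ into groups, and choose in each group a* leader *from $X$ for each color that occurs in it, such that:*

(a) *If $(\ell,i)$ lies in a group and $j$ is the leader of its color, then $r^*(\ell)\in A(j)\cap W(j,i)\cap W(i,j)$.*

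(b) *Each pair occurs in $O(U^{\varepsilon^5})$ groups.*

(c) *There is a structure of size $O(|X|U^{\varepsilon^5}\log U)$ that, given $\ell$, lists $O(\log U)$ groups in $O(\log^2U)$ time. The list includes every group containing an instance with line $\ell$.*

*Proof.* Build a balanced $B$-ary tree on the sorted distinct radii of the instances, where $B$ is a constant depending on $\varepsilon$. Its depth is $O(1+\log U/\log B)$. All instances start at the root.

At a node, the *pattern* of a pair $i$ is the set of children that contain the radius of an instance of $i$ present at the node. For each color and each pattern that occurs, choose one pair of that color and pattern as leader.

Let $j$ be the leader for the color and pattern of $i$. Call a child *clean for $i$* if each of $A(i)$, $A(j)$, $W(j,i)$ and $W(i,j)$ contains all or none of its radii. An instance of $i$ whose radius lies in a clean child stops here, and joins the group indexed by this node and the pattern of $i$. All other instances move to the child containing their radius. Leaves are always clean, so every instance stops. We keep only the leaders of colors that occur in a group.

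Consider a clean child in which an instance of $i$ stops. Since $i$ and $j$ have the same pattern, the child also contains the radius of an instance of $j$. By (H) and cleanness, both pairs are active at all radii of the child. Applying (H) to the two instances shows that $W(j,i)$ and $W(i,j)$ each contain a radius of the child, and hence all of them. This proves (a).

At most $8c_1$ children are not clean for $i$. So $i$ is present in at most $(8c_1)^d$ nodes at depth $d$, and it joins at most one group per node. Choosing $B$ large enough gives (b).

For (c), let $Y$ be the set of pairs present at a node, and let $\tau$ be the smallest radius of one of its children. We need to test whether $\max_{i\in Y}\delta_i(\ell)\ge\tau$. For fixed $\nu$, the pair distance is convex in $\beta$, so $\{\beta:\delta_i(\ell)<\tau\}$ is an interval, possibly empty. Its endpoints are partial semialgebraic functions of $\nu$ of constant complexity. The envelopes of these univariate functions have size $O(|Y|\log U)$ by Davenport–Schinzel bounds [15]. Storing them lets us perform the test in $O(\log U)$ time.

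At each node, the query lists the at most $2^B$ groups of the node. It then descends to the last child whose test succeeds, if that child contains any pairs. If an instance with line $\ell$ is present at the node, then $\max_{i\in Y}\delta_i(\ell)=r^*(\ell)$. So the query follows that instance until it stops. ∎

### 4.3 A first estimate of the direction

Let $\mu=10^{-4}$. The *type* of an instance $(\ell,i)$ in block $u$ is the triple $(\psi_0,w,T)$. Here $w$ is a power of 2 and $T$ is a power of $1+\mu$, chosen so that
$$w\le w_u<2w,\qquad T\le\tan\theta_i(r^*)<(1+\mu)T.$$
There are $O(\log^3U)$ types. We treat them separately, and a query tries all of them. Fix a type, and put $\theta_T=\arctan T$ and $\eta=\psi_0/16$.

For a pair $i$, let $Z_i$ be the smallest closed arc containing the normals of its instances of this type. Since $\nu=\alpha_i+\theta_i(r^*)-\psi$, the length of $Z_i$ is at most $\mu\theta_T+\psi_0<\pi/2$.

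Cover $Z_i$ by the dyadic arcs of length $\psi_0$ that meet it. Repeatedly merge two sibling arcs whenever their union lies in $Z_i$. This leaves $O(\log U)$ arcs. Assign each instance of $i$ to the arc that contains its normal. A query needs to examine only the $O(\log U)$ dyadic arcs that contain $\nu$.

Fix an arc $\Theta$, and consider all instances assigned to it. Give all their pairs the same color, and define
$$\begin{aligned}A(i)&=\{r:\ T\le\tan\theta_i(r)\le(1+\mu)T,\ \ \varphi_i^+(r)\in\Theta+[0,2\psi_0]\},\\ W(j,i)&=\{r:\ \varphi_i^+(r)\le\varphi_j^+(r)+4\psi_0\}.\end{aligned}$$

**Lemma 9.** *These sets satisfy* (H).

*Proof.* Let $(\ell,j)$ be an instance with radius $r$. Clearly $r\in A(j)$. Let $r\in A(i)$. If $\Theta$ has length $\psi_0$, then $\varphi_i^+(r)$ and $\varphi_j^+(r)$ lie in a common arc of length $3\psi_0$, and we are done.

Otherwise $\Theta\subseteq Z_i$ and $2\psi_0\le|\Theta|\le\mu\theta_T+\psi_0$. Put $\xi=\varphi_i^+(r)-\nu$. Since $\varphi_j^+(r)\ge\nu$, it suffices to show that $\xi\le4\psi_0$, and we may assume that $\xi>0$. We have $\xi\le|\Theta|+2\psi_0\le4\mu\theta_T$. Hence $\nu$ lies in the cone of $i$, and $\xi<\pi/2$.

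Let $p$ and $p'$ be the first vertices of $i$ and $j$. An endpoint $\nu'$ of $Z_i$ is the normal of an instance of $i$, whose radius $r'$ is at most $(1+\mu)r$. The vertex $p'$ is within distance $r'$ of the line of that instance. Therefore
$$\langle p'-p,e(\nu')\rangle\le r'(1-\cos2\psi_0)\le2(1+\mu)r\psi_0^2.$$
The vector $e(\nu)$ is a nonnegative combination of the unit vectors at the two endpoints of $Z_i$, with coefficients summing to at most $\sqrt2$. So $\langle p'-p,e(\nu)\rangle\le3r\psi_0^2$. By Lemma 4,
$$0\le g_i(r)=\langle p'-p,e(\nu)\rangle-r\cos\psi+r\cos\xi\le r\,(5\psi_0^2-1+\cos\xi).$$
Since $1-\cos\xi\ge0.4\,\xi^2$ on $[0,\pi/2]$, we get $\xi\le4\psi_0$. ∎

Apply Lemma 8, and consider a group with leader $j_0$. Every instance in it satisfies $|\nu-\varphi_{j_0}^+(r^*)|\le6\psi_0$. We divide the group into $O(1)$ *initial sets*, one for each integer $k$ with $|k|\le96$, such that
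$$|\nu-f(r^*)|\le\eta\qquad\text{for}\qquad f(r)=\varphi_{j_0}^+(r)+k\eta.\tag{6}$$

All radii in the group lie in the interval
$$J=\{r:T\le\tan\theta_{j_0}(r)\le(1+\mu)T\}.$$
A query can compute $r^-=\max\{r_0,\min J\}$. For an instance in the group, $r^-\le r^*$.

**Lemma 10.** *Every pair $i$ in the group satisfies $T/2\le\tan\theta_i(r)\le2T$ throughout $J$. For every instance in the group and every such pair $i$, the angle $\theta_i$ varies by at most $\eta$ on $[r^-,r^*]$.*

*Proof.* By (3), $d\ln\tan\theta/d\ln r=-(1+\tan^2\theta)$. Applied to $j_0$, this shows that $J$ has length at most $\mu/(1+T^2)$ on the logarithmic scale.

The pair $i$ has $\tan\theta_i\in[T,(1+\mu)T]$ somewhere in $J$. As long as $\tan\theta_i\le2T$, its logarithm changes by at most $4\mu$ over $J$. This proves the first statement.

For an instance, $r_0\ge r^*\cos\psi$. If $\psi_0\le1/2$, this gives $\ln(r^*/r^-)\le\psi^2\le4\psi_0^2$. If $\psi_0>1/2$, the same bound follows from the length of $J$. Taking the geometric mean of the two bounds gives
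$$\ln(r^*/r^-)\le2\psi_0\sqrt{\mu/(1+T^2)}.$$
By (3), $\theta_i$ varies by at most $2T$ times this amount, which is at most $4\sqrt\mu\,\psi_0<\eta$. ∎

We say that $i$ is *$k$-aligned* with a direction $\varphi$ at radius $r$ if
$$\psi_0-k\eta\le\varphi_i^+(r)-\varphi\le2\psi_0+k\eta\qquad\text{and}\qquad\varphi-\varphi_i^-(r)\ge\psi_0-k\eta.$$
The pair of an instance is 0-aligned with $\nu$ at $r^*$. Changing $\varphi$ or $\theta_i$ by at most $\eta$ increases $k$ by at most one. For $k\le4$, the direction $\varphi$ lies in the cone of $i$.

Suppose that a pair $i$ of the group is 4-aligned with $\nu$ at $r\in J$. Then $\sin(\varphi_i^+(r)-\nu)$ is within a constant factor of $\psi_0$. Put $\sigma=1+T\psi_0$. By (3), Lemma 10 and $g_i'\ge1$,
$$\Omega(\sigma)\le g_i'(r)\le O(\sigma),\qquad\|v_i'(r)\|\le1+2T\le2\sigma/\psi_0.\tag{7}$$

### 4.4 Refining the direction

A *state* consists of:

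- a subset of the instances of one initial set;
- a *guide* $f$, which is a partial function from radii to directions;
- a *tolerance* $\omega\le\eta$;
- a set $\mathcal A$ of blocks.

We maintain the invariant that every instance of the state lies in a block of $\mathcal A$ and satisfies $|\nu-f(r^*)|\le\omega$.

Each nonempty initial set gives a state, with the guide from (6), tolerance $\eta$, and all inner blocks. Every later guide will be the normal of the line through two corners. So all guides are semialgebraic, with complexity bounded by an absolute constant.

In a state, we color each pair by its block, and define
$$\begin{aligned}A(i)&=\{r\in J:\ f(r)\text{ is defined and $i$ is 1-aligned with $f(r)$ at }r\},\\ W(j,i)&=\{r:\ \langle v_i(r)-v_j(r),\,e(f(r)\pm\omega)\rangle\le4\omega w\text{ for both signs}\}.\end{aligned}$$
The next lemma is where we use that the pairs of a block compete on a short interval.

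**Lemma 11.** *These sets satisfy* (H). *Apply Lemma 8, and let $j$ be the leader of the block of an instance $(\ell,i)$ in its group. Then $j$ is 2-aligned with $\nu$ at $r^*$, and*
$$\|v_j(r^*)-z\|\le5w,\qquad0\le g_j(r^*)\le5\omega w.$$

*Proof.* Let $(\ell,i)$ be an instance in block $u$. By the invariant, $r^*\in A(i)$. Let $i'$ be a pair of block $u$ with $r^*\in A(i')$. At radius $r^*$, it is 2-aligned with $\nu$ and with $f(r^*)\pm\omega$, so these directions lie in its cone.

The disks around the two vertices of $i'$ cut two intervals from $\ell$. These intervals intersect by Lemma 4, and each meets $I_u$. Three pairwise intersecting intervals have a common point. So the lens of $i'$ contains a point $y\in I_u$. We also have $z=v_i(r^*)\in I_u$. For $\varphi=f(r^*)\pm\omega$, it follows that
$$\langle v_{i'}(r^*)-z,e(\varphi)\rangle\le\langle y-z,e(\varphi)\rangle\le w_u\sin|\varphi-\nu|\le4\omega w.$$
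This proves (H).

By Lemma 8(a), the leader $j$ is active at $r^*$, and hence 2-aligned with $\nu$. Moreover,
$$|\langle v_j(r^*)-z,\,e(f(r^*)\pm\omega)\rangle|\le4\omega w.$$
The component of $v_j(r^*)-z$ along $e(f(r^*))$ is thus at most $4\omega w/\cos\omega$ in absolute value, and the orthogonal component is at most $4\omega w/\sin\omega$. As $\omega\le\pi/64$, this gives the first bound.

The vector $e(\nu)$ is a nonnegative combination of the vectors $e(f(r^*)\pm\omega)$, with coefficients summing to at most $1/\cos\omega$. This gives $g_j(r^*)\le5\omega w$. The gap is nonnegative by Lemma 4. ∎

On reaching a state, a query lists groups by Lemma 8(c), and evaluates the pair distances of all their leaders.

If $\omega\le U^{-c-2}$, the state is *final*. In that case Lemmas 4 and 11 give $r^*-\delta_j(\ell)\le5\omega w<U^{-c}$. So $\delta_j(\ell)=r^*$, and the returned value is correct for every instance of the state.

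Suppose now that the state is not final, and consider one of its groups. Write $j_u$ for the leader of block $u$. The query computes
$$\hat r=\max\bigl\{r^-,\ \max_u\delta_{j_u}(\ell)\bigr\}.$$
For an instance of the group, $r^-\le\hat r\le r^*$. So the query can abandon the group if $\hat r\notin J$. Otherwise, it computes the set of *near ties*
$$N=\{u\in\mathcal A:\ j_u\text{ exists, is 3-aligned with $\nu$ at $\hat r$, and }g_{j_u}(\hat r)\le5\omega w\}.$$
For $u\in N$, let $x_u$ be the projection of $v_{j_u}(\hat r)$ onto $\ell$.

**Lemma 12.** *Consider an instance of the group, lying in block $u^*$. Then $u^*\in N$ and $|x_{u^*}-z|=O(w)$. For every $u\in N$, the corner $v_{j_u}(r^*)$ is within distance $O(\omega w)$ of $\ell$, and its projection is within $O(w)$ of $x_u$.*

*Proof.* Let $j=j_{u^*}$. By Lemmas 10 and 11, $j$ is 3-aligned with $\nu$ throughout $[r^-,r^*]$. Its gap is therefore increasing there. Since $\delta_j(\ell)\le\hat r$, Lemma 4 gives
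$$0\le g_j(\hat r)\le g_j(r^*)\le5\omega w.$$
Hence $u^*\in N$, and (7) gives $r^*-\hat r=O(\omega w/\sigma)$.

For any $u\in N$, Lemma 10 shows that $j_u$ is 4-aligned with $\nu$ throughout $[\hat r,r^*]$. Its gap at $\hat r$ lies in $[0,5\omega w]$. By (7), over this interval its gap grows by $O(\omega w)$, and its corner moves by $O(\omega w/\psi_0)=O(w)$. The bound on $|x_{u^*}-z|$ now follows from Lemma 11. ∎

Call $u,u'\in N$ *far* if $|x_u-x_{u'}|>Kw$. If $N$ is empty, the query abandons the group. Otherwise it takes one of two steps. During preprocessing, we run the same procedure on every instance of the group to define the child states. Only nonempty child states are created, and a query stops if the child it needs does not exist.

**Sparse step.** Suppose that some $u_0\in N$ is far from at most $|\mathcal A|/\gamma$ members of $N$. Take the first such $u_0$, and let $\mathcal A'$ be the set of those members.

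The query lists all inner blocks with $w\le w_u<2w$ whose interval is within distance $2Kw$ of $x_{u_0}$. There are $O(K)$ of them. It then continues to the child state that has block set $\mathcal A'$ and the same guide and tolerance.

Consider an instance for which this step applies. If $u^*\notin\mathcal A'$, then Lemma 12 gives $|z-x_{u_0}|\le Kw+O(w)\le2Kw$, so its block is listed. If $u^*\in\mathcal A'$, we pass the instance to the child, where the invariant holds.

The set $\mathcal A'$ is determined by $u_0$ and by $O(m)$ semialgebraic conditions of constant complexity on $(\nu,\beta,\hat r)$. By the bound on the number of sign conditions [14], the group has $m^{O(1)}$ sparse children.

**Dense step.** Otherwise, every member of $N$ is far from more than $|\mathcal A|/\gamma$ others. So more than $|\mathcal A|^2/(2\gamma^2)$ ordered couples $(u,u')$ in $N$ satisfy $x_{u'}-x_u>Kw$. Call these couples *good* for $\ell$.

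For each instance taking this step, a $1/(2\gamma^2)$ fraction of all couples in $\mathcal A\times\mathcal A$ is good. There are $U^{O(1)}$ instances. The greedy hitting set algorithm therefore gives a list of $O(\gamma^2\log U)$ couples that contains a good one for each of them. We store this list with the group.

The query finds the first good couple $(u,u')$ in the list, and continues to the child state for that couple. This child has block set $\mathcal A$ and tolerance $\omega/\sqrt K$. Its guide $f'(r)$ is the normal of the line directed from $v_{j_u}(r)$ to $v_{j_{u'}}(r)$.

For an instance, Lemma 12 shows that at radius $r^*$ these two corners are at least $Kw/2$ apart along $\ell$, in the correct order. Both are within $O(\omega w)$ of $\ell$. Hence
$$|\nu-f'(r^*)|=O(\omega/K)\le\omega/\sqrt K,$$
and the invariant holds in the child.

### 4.5 Space and query time

*Proof of Lemma 6.* Section 4.1 handles every normal witness that is not an instance. A query follows each instance with its line from state to state, until either the block is listed or a final state yields $r^*$. This proves correctness.

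A dense step divides the tolerance by $\sqrt K$, and a sparse step divides $|\mathcal A|$ by at least $\gamma$. So any path of states has $O(\log U/\log K)=O(\varepsilon^{-4})$ dense steps and at most $\log m/\log\gamma=\varepsilon^{-2}$ sparse steps.

A query enters $\operatorname{polylog}U$ initial states. In each state it visits $O(\log U)$ groups, and it follows at most one child per group. It therefore visits $\operatorname{polylog}U$ groups in total. Each takes $m^{O(1)}\operatorname{polylog}U$ time and lists $O(K)$ blocks.

For the space, we count the states in which a pair occurs. It occurs in $U^{\varepsilon^5}\operatorname{polylog}U$ initial states. Each use of Lemma 8 multiplies its number of occurrences by $O(U^{\varepsilon^5})$. A dense step multiplies it further by $O(\gamma^2\log U)$, and a sparse step by $m^{O(1)}$. There are only constantly many sequences of step types. The total is thus at most
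$$\bigl(U^{\varepsilon^5}\gamma^2\log U\bigr)^{O(\varepsilon^{-4})}\cdot m^{O(\varepsilon^{-2})}=U^{O(\varepsilon)},$$
using $\gamma=O(U^{\varepsilon^5})$ and $m=O(U^{\varepsilon^3})$.

Every stored state and group contains a pair. Its search structures, leaders and child table take $U^{O(\varepsilon)}$ space per pair. The total size is therefore $(1+n_V)U^{O(\varepsilon)}$. ∎

## 5 The oracle and subcurve queries

*Proof of Theorem 1.* We first compute $r^*(\ell)$ for the whole curve. Build a balanced $m$-ary tree on the vertex sequence. Its height is at most $1+\log n/\log m=O(\varepsilon^{-3})$. Each internal node stores the filter of Lemma 6, with its children as blocks. Every pair lies inside $O(\varepsilon^{-3})$ nodes, so by Lemma 5 the total size is $nU^{O(\varepsilon)}$.

A query starts at the root, recurses into all listed blocks, and returns the largest value it sees. If $r^*=\max_p\operatorname{dist}(p,\ell)$, the root already returns it. Otherwise, some witness is normal in one of the four symmetric structures. A leaf cannot contain both vertices of a pair, so Lemma 6 guarantees that some visited node returns $r^*$.

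The number of visited nodes is at most
$$(K\operatorname{polylog}U)^{1+\log n/\log m}=U^{O(\varepsilon)},$$
and each takes $m^{O(1)}\operatorname{polylog}U$ time. Finally, we undo the shift of the line as in Section 3.2.

For subcurves, build a binary range tree on the vertex sequence, and store this structure for each canonical subcurve. This adds a logarithmic factor to the space.

Let $P'$ be the sequence of vertices of $P$ in $P[s,t]$, and apply (2) to $P[s,t]$. Pairs involving $s$ or $t$ are dominated by the other terms. For instance,
$$\delta_{sq}(\ell)\le\max\{\|s-a\|,\,h_q^-(a)\},$$
and the case of $t$ is symmetric. Lemma 3 gives $h^-_{P'}(a)$ and $h^+_{P'}(b)$, and the contributions of $s$ and $t$ take constant time.

To find the largest pair distance in $P'$, split it into $O(\log n)$ canonical subcurves. Query each of them, and compute the cross term between each one and the union of the later ones. If $a=b$, the Fréchet distance is the largest distance from $a$ to a vertex of $P[s,t]$, which we obtain from $h^+$ and $h^-$ for any line through $a$.

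All preprocessing steps take time polynomial in $U$, since there are only $U^{O(1)}$ instances. Dividing $\varepsilon$ by a suitable absolute constant gives the stated bounds. ∎

## 6 Applications

We now derive the high-precision oracle for real coordinates. The first step, comparing the query with the segment joining the endpoints of $P$, follows Driemel and Har-Peled [9].

*Proof of Theorem 2.* It suffices to obtain relative error $O(\rho)$. We first consider queries to the whole curve. Put
$$d=\mathcal D_F(P,\overline{ab}),\qquad L=\mathcal D_F(P,\overline{p_1p_n}),\qquad\Delta=\max\{\|p_1-a\|,\|p_n-b\|\}.$$
The triangle inequality gives $\Delta\le d\le\Delta+L$ and $d\ge L-\Delta$. Hence $d\ge L/2$. If $\Delta\ge L/\rho$, we return $\Delta$.

Otherwise, normalize so that $L=1$, $p_1=(0,0)$ and $p_n=(\lambda,0)$ with $\lambda\ge0$. Now $1/2\le d\le2/\rho$, so additive error $O(\rho)$ suffices. Let $M=c_2n/\rho^3$ for a large constant $c_2$.

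If $\lambda=O(M)$, round the vertices and the query endpoints to a grid of spacing $\rho$. This changes $d$ by $O(\rho)$. Theorem 1 then applies with $U=(n/\rho)^{O(1)}$.

If $\lambda>M$, we first shorten the curve. Sort the vertices by $x$-coordinate, and cut them into clusters at every gap larger than $G=10/\rho$. Keep the cluster of $p_1$ fixed. Translate the other clusters horizontally so that a gap of length $g$ between clusters gets length $G+gM/\lambda$. At query time, translate $b$ together with $p_n$.

A vertex with abscissa $x$ moves to abscissa $xM/\lambda+O(nG)$. So its relative horizontal position between $a$ and $b$ changes by $O(nG/M)$. The heights of $a$ and $b$ are $O(1/\rho)$. Hence, within horizontal distance $3/\rho$ of any vertex, the height of the query line relative to that vertex changes by $O(nG/(\rho M))\le\rho$.

Take an optimal matching, and consider the points of $\overline{ab}$ matched to the vertices. Translate each such point with its vertex, and then move it vertically onto the new line. Their order is preserved within a cluster. It is also preserved between clusters, because the gaps between clusters exceed $G$ both before and after the change. Linear interpolation extends this assignment to a matching of cost at most $d+\rho$.

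The same argument applies in the other direction. So the Fréchet distance changes by at most $\rho$. The new curve has extent $O(M)$, and we round as before.

For subcurves, store this structure for every canonical subcurve, and proceed as in Section 5. We only need to approximate the largest pair distance $r'$ within a canonical subcurve $P'$ with at least two vertices.

Let $p$ and $q$ be the first and last vertices of $P'$. Let $r_1\le r'$ be the larger of the two cross terms that separate $p$, respectively $q$, from the rest of $P'$. Put $a'=\operatorname{en}_p(r_1)$ and $b'=\operatorname{ex}_q(r_1)$. By (1), we have $a'\le b'$, $h^-_{P'}(a')\le r_1$ and $h^+_{P'}(b')\le r_1$. Equation (2) now gives $\mathcal D_F(P',\overline{a'b'})=r'$, so one query to the structure for $P'$ suffices. ∎

## 7 Concluding Remarks

For polynomially bounded integer coordinates, exact segment queries of arbitrary orientation need only almost linear space and an arbitrarily small power of $n$ in time. Lemma 5 deals with the first obstacle named in [6], the number of relevant pairs. The filter avoids the second by never constructing a bivariate envelope.

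Three questions remain. The first is whether exact answers are possible with the same bounds for unrestricted real coordinates. Our number of dense steps depends on the separation between pair distances, so this needs a further idea. The second is whether the structure can be built in almost linear time. Our construction enumerates all query lines, so it does not yet speed up offline problems such as curve simplification. The third is whether the factors $n^\varepsilon$ can be made polylogarithmic.
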